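\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\GG}{\mathbb G}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Om}{\Omega}
\newcommand{\bd}{\partial\Omega}

\begin{document}
\title[Removable sets in polyhedral domains]{Removable sets and good measures
for semilinear elliptic equations in Lipschitz and polyhedral domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marcus and V\'eron characterized, by Bessel capacities, the removable boundary
sets and the good boundary measures for $-\Delta u+|u|^{q-1}u=0$ in a
polyhedron. We give a short proof that treats faces, edges and vertices
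together, for all $q>1$. It rests on one observation: by the maximum principle,
every positive solution produces a boundary measure of finite energy. The
argument also characterizes the removable sets in every bounded Lipschitz domain.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $q>1$ and a bounded Lipschitz domain $\Om\subset\R^N$, $N\ge2$, and consider
\begin{equation}\label{eq}
-\Delta u+|u|^{q-1}u=0\quad\text{in }\Om .
\end{equation}
We write $\rho>0$ and $\lambda$ for the first Dirichlet eigenfunction and
eigenvalue of $-\Delta$, $G$ for the Green function, and
$K(x,y)=\lim_{z\to y}G(x,z)/G(x_0,z)$ for the Martin kernel based at
$x_0\in\Om$. The corresponding integral operators are $\GG$ and $\KK$.

A finite signed measure $\mu$ on $\bd$ is \emph{good} if \eqref{eq} has a
solution with boundary data $\mu$, that is,
\begin{equation}\label{bvp}
u+\GG[|u|^{q-1}u]=\KK[\mu],\qquad \GG[|u|^q]\not\equiv\infty .
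\end{equation}
It is \emph{admissible} if $\int_\Om\KK[|\mu|]^q\rho\,dx<\infty$. A compact set
$F\subset\bd$ is \emph{removable} if no positive solution of \eqref{eq} vanishes
continuously on $\bd\setminus F$.

In $C^2$ domains both notions are governed by the Bessel capacity $C_{2/q,q'}$,
$q'=q/(q-1)$. This is the outcome of work by Le Gall \cite{LG95}, Dynkin and
Kuznetsov \cite{DK}, and Marcus and V\'eron \cite{MV98,MV01}. Marcus and V\'eron
went on to treat the subcritical case in Lipschitz domains \cite{MV11} and the
supercritical case in wedges and polyhedra \cite{MV}. For general Lipschitz
domains, Ancona and Marcus \cite{AM} characterized the good measures and the
sets that are removable for solutions with a harmonic majorant. Their result
does not cover removability for arbitrary positive solutions.

We give a new proof of the main results of \cite{MV}. They are stated in
B and C below and are deduced from A.

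\medskip
\noindent\textbf{A.} \emph{An energy criterion in Lipschitz domains.}
\smallskip

For $y\in\bd$ and a finite measure $\nu\ge0$ on $\bd$ put
\[
\rho(y,r)=\sup_{\Om\cap B(y,r)}\rho,\qquad
W_\nu(y)=\int_0^1\Big(\frac{\nu(B(y,r))}{r^{N-2}\rho(y,r)}\Big)^{q-1}r\,dr .
\]
We say that $\nu$ has \emph{finite energy} if $\int W_\nu\,d\nu<\infty$.

\begin{theorem}\label{t:lip}
{\rm(a)} For a compact set $F\subset\bd$ the following are equivalent:
\begin{itemize}
\item[(i)] $F$ is not removable;
\item[(ii)] $F$ carries a nonzero positive measure of finite energy;
\item[(iii)] $F$ carries a nonzero positive admissible measure.
\end{itemize}
{\rm(b)} For a finite signed measure $\mu$ on $\bd$ the following are equivalent:
\begin{itemize}
\item[(i)] $\mu$ is good;
\item[(ii)] $|\mu|(F)=0$ for every removable compact set $F$;
\item[(iii)] $W_{|\mu|}<\infty$ almost everywhere with respect to $|\mu|$.
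\end{itemize}
\end{theorem}

\noindent\textbf{B.} \emph{Good measures on the edge of a wedge.}
\smallskip

Let $1\le k\le N$, $m=N-k$ and $x=(x',x'')\in\R^k\times\R^m$. Up to a rigid
motion, a \emph{$k$-wedge} is a set $D=C_A\times\R^m$, where $C_A$ is the cone
over a Lipschitz domain $A\subsetneq S^{k-1}$. Its \emph{edge} is
$\{0\}\times\R^m$, which we identify with $\R^m$. Let $\omega>0$ be the first
Dirichlet eigenfunction of $A$ and write its eigenvalue as $\kappa(\kappa+k-2)$
with $\kappa>0$. Then
\[
h(x)=|x'|^\kappa\,\omega(x'/|x'|)
\]
is harmonic in $D$ and vanishes on $\partial D$. For $k=1$, $D$ is the half
space $\{x_1>0\}$, $h=x_1$ and $\kappa=1$. Thus $\kappa$ is the exponent
$\kappa_+$ of \cite{MV}, and the parameters of that paper are
\[
q_c=\frac{N+\kappa}{N+\kappa-2},\qquad q_c^*=\frac{k+\kappa}{k+\kappa-2},
\qquad s=2-\frac{k+\kappa}{q'} .
\]
Here $q_c^*=q_c$ if $k=N$, and $q_c^*=\infty$ if $k=1$, as in
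\cite[\S4.2]{MV}. Let $C_{s,q'}$ be the Bessel capacity in $\R^m$. We call a
Borel subset $E$ of the edge \emph{negligible} in the following three cases:
\[
q<q_c,\ E=\emptyset;\qquad q_c\le q<q_c^*,\ C_{s,q'}(E)=0;\qquad q\ge q_c^* .
\]

The Martin kernel of $D$ at a point $y$ of the edge is, up to normalization, the
Kelvin transform $P(x,y)=h(x)|x-y|^{2-N-2\kappa}$. A measure on the edge is good
in $D$ if \eqref{bvp} is solvable with the Green function of $D$ and with
$\PP[\mu]=\int P(\cdot,y)\,d\mu(y)$ in place of $\KK[\mu]$.

\begin{theorem}[{\cite[Theorem 1.3]{MV}}]\label{t:wedge}
Let $1<k<N$. A finite signed measure $\mu$ on the edge is good in $D$ if and
only if it vanishes on all negligible sets. If $q<q_c$, then moreover
$\PP[|\mu|]^qh$ is integrable on bounded subsets of $D$ for every such $\mu$.
\end{theorem}

\noindent\textbf{C.} \emph{Removable sets and good measures in a polyhedron.}
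\smallskip

The boundary of a polyhedron $\Om$ is a finite disjoint union of faces, edges
and vertices $L$. Each $L$ is relatively open in the edge of a wedge that
coincides with $\Om$ near $L$. Negligible subsets of $L$ are defined by means of
this wedge.

\begin{theorem}[{\cite[Theorems 1.4, 4.6, 4.11]{MV}}]\label{t:poly}
Let $\Om$ be a bounded polyhedron.

{\rm(a)} A compact set $F\subset\bd$ is removable if and only if $F\cap L$ is
negligible for every $L$. This holds if and only if $F$ carries no nonzero
positive admissible measure, i.e.\ $C_{\rho,q'}(F)=0$ in the notation of
\cite{MV}.

{\rm(b)} A finite signed measure on $\bd$ is good if and only if it vanishes on
the negligible subsets of every $L$. This holds if and only if it vanishes on
all removable sets.
\end{theorem}

The proof in \cite{MV} relies on Besov estimates for Poisson kernels of
fractional dimension, on test functions built from the heat semigroup and
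estimated by interpolation, and on an approximation theorem of Feyel and de La
Pradelle. For faces and vertices it calls on the earlier theorems for smooth
domains and cones. None of this is used here. In particular we neither need nor
reprove the preparatory Besov estimate \cite[Theorem 1.2]{MV}. We use classical
linear potential theory and the Keller--Osserman bound. Wolff's inequality enters
only at the end, to translate finite energy into Bessel capacity.

The idea of viewing $u$ as a solution of $-\Delta u+Vu=0$, $V=u^{q-1}$, and
studying its boundary measure for this linear equation is due to Marcus
\cite{M}. He proved that in $C^2$ domains this measure does not charge sets of
capacity zero. The idea was carried to Lipschitz domains in \cite{AM}. What we
add is the estimate \eqref{key}, which shows directly that the measure has finite
energy. It was suggested by Le Gall's description of capacitary distributions
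for the Brownian snake \cite{LG94}, where $q=2$. The boundary Harnack inequality
that we need is due to Ancona \cite{A}, and we include a short proof. Its use of
$L^p$ norms with small $p$ comes from De Silva and Savin \cite{DS}, and the
iteration is of Moser's type. Lemma \ref{l:rho} and \S\ref{s:aux} consist of
standard arguments, included for completeness.

\section{The boundary Harnack inequality and the Martin kernel}

\subsection{The geometric setting}
Balls are open. Put $\delta(x)=\operatorname{dist}(x,\bd)$,
$B_x=B(x,\delta(x)/2)$, $\Om(y,r)=\Om\cap B(y,r)$ and
$r_0=4\operatorname{diam}\Om$. We use only the following properties of $\Om$.
There is $\Lambda\ge2$ such that, for $y\in\bd$ and $0<r\le r_0$:
\begin{itemize}
\item[(G1)] $B(y,r)$ contains two balls of radius $r/\Lambda$, one outside $\Om$
and one inside. The center of the latter is denoted by $y_r$.
\item[(G2)] Any $x,z\in\Om(y,2r)$ are joined by a curve in $\Om(y,\Lambda r)$ on
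which $\int d\ell/\delta\le\Lambda\log\big(4r/\min\{\delta(x),\delta(z)\}\big)$,
where $\ell$ is arc length.
\item[(G3)] $\int_{\Om(y,2r)}(r/\delta)^{1/2}dx\le\Lambda r^N$.
\end{itemize}
These hold in Lipschitz domains. They also hold in polyhedra and in truncated
wedges $D_R=D\cap B(0,R)$, even when $\partial C_A$ is not a graph at the vertex.
Indeed, the dyadic shells of $C_A$ are dilates of one Lipschitz domain, and one
passes from shell to shell along a fixed interior ray. So Theorem \ref{t:lip}
will be proved for these domains too.

By (G1) and (G2), $\Om$ is a non-tangentially accessible domain. Hence it is
regular for the Dirichlet problem, $K$ is well defined, and every nonnegative
harmonic function equals $\KK[\nu]$ for a unique $\nu\ge0$ \cite{JK}. In
particular $\KK[\mu]\le0$ implies $\mu\le0$.

The constants in $\lesssim$ and $\approx$ never depend on the points, radii or
indices that vary in the estimate. Let $V$ be smooth in $\Om$ with
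$|V|\lesssim\delta^{-2}$. Harnack's inequality and (G2) give $M\ge1$ such that
every positive solution of $\Delta v=Vv$ in $\Om(y,2\Lambda r)$ satisfies
\begin{equation}\label{chain}
(\delta/r)^M\lesssim v/v(y_r)\lesssim(r/\delta)^M\quad\text{in }\Om(y,2r).
\end{equation}
If also $V\ge0$, let $G_V\le G$ be the Green function of $-\Delta+V$. Then
\begin{equation}\label{pole}
G_V(x,\cdot)\approx\delta(x)^{2-N}\quad\text{on }\partial B_x .
\end{equation}
The lower bound follows by comparison in $B(x,3\delta(x)/4)$. The upper bound
follows by comparison with the Green function of the complement of an exterior
ball from (G1).

We recall the Riesz decomposition. If $v\ge0$ is continuous and
$\sigma=(-\Delta+V)v\ge0$ in distributions, then $v-\GG_V[\sigma]$ is a
nonnegative solution of $\Delta w=Vw$. It is zero if $v$ tends to $0$ at $\bd$.

\subsection{The quotient of two solutions}
For positive $C^2$ functions $a,b$ and real $n\ge1$, differentiation gives
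\begin{equation}\label{id}
\frac{\Delta(a^nb^{1-n})}{a^nb^{1-n}}
=n\frac{\Delta a}{a}-(n-1)\frac{\Delta b}{b}
+n(n-1)\Big|\nabla\log\frac ab\Big|^2 .
\end{equation}
This identity is the source of both the next lemma and the main estimate
\eqref{key}. We also use that a nonnegative subharmonic function $v$ in $B(x,t)$
satisfies
\begin{equation}\label{mean}
v(x)^p\le C(N,p)\,t^{-N}\int_{B(x,t)}v^p\qquad\text{for every }p>0
\end{equation}
(apply \cite[Theorem 9.20]{GT} to mollifications of $v$).

\begin{lemma}\label{l:quot}
Let $U\subset B(y,2r)$ be open and $V\ge0$. Let $a,b\in C^2(U)$ be positive,
with $\Delta a\ge Va$ and $\Delta b\le Vb$, and let $a$ vanish continuously on
$\partial U\cap B(y,2r)$. Then, for every $p>0$,
\[
\sup_{U\cap B(y,r)}(a/b)^p\le C(N,p)\,r^{-2N}\int_Ua^p\int_Ub^{-p}.
\]
\end{lemma}

\begin{proof}
We may assume that $y=0$, $r=1$ and both integrals are finite. Replacing $b$ by
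$b+\varepsilon$, we may also assume $\inf b>0$. By \eqref{id}, the functions
$v_j=b\,(a/b)^{2^j}$, extended by zero, are continuous and subharmonic in
$B(0,2)$. Put
\[
\beta=\|1/b\|_{L^p(U)},\qquad m_j=\beta\sup_{B(0,1+2^{-j-1})}v_j .
\]
Since $v_0=a$ and $v_{j+1}=v_j^2/b$, inequality \eqref{mean} gives
\[
m_0\le C\beta\|a\|_{L^p(U)},\qquad m_{j+1}\le C2^{jN/p}m_j^2,
\]
with $C\ge1$. Hence
$m_j^{2^{-j}}\le m_0\prod_{i\ge0}(C2^{iN/p})^{2^{-i-1}}=C'm_0$.
It remains to note that $(\beta v_j)^{2^{-j}}\to a/b$ pointwise in $U$.
\end{proof}

Taking $p=1/(2M)$ and using \eqref{chain} and (G3), we obtain the boundary
Harnack inequality.

\begin{corollary}\label{c:bhp}
Let $0\le V\lesssim\delta^{-2}$, and let $a,b$ be positive solutions of
$\Delta v=Vv$ in $\Om(y,2\Lambda r)$. If $a$ vanishes continuously on
$\bd\cap B(y,2r)$, then $a/b\lesssim a(y_r)/b(y_r)$ in $\Om(y,r)$.
\end{corollary}

\subsection{The eigenfunction and the Martin kernel}
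For $x\in\Om$ and $y\in\bd$ put
\[
\varphi(y,r)=r^{2-N}\rho(y,r)^{-2},\qquad Q(x,y)=\rho(x)\,\varphi(y,|x-y|).
\]

\begin{lemma}\label{l:rho}
{\rm(i)} $\rho\approx G(x_0,\cdot)$ in $\Om\setminus B_{x_0}$.

{\rm(ii)} $\rho(y_r)\approx\rho(y,r)\approx\rho(y,2r)$.

{\rm(iii)} $K\lesssim Q$. In particular, $\KK[\nu]$ vanishes continuously on
$\bd\setminus\operatorname{supp}\nu$.
\end{lemma}

\begin{proof}
(i) As $\rho$ is superharmonic, the maximum principle gives
$G(x_0,\cdot)\lesssim\rho$ outside $B_{x_0}$. For the converse near a point of
$\bd$, apply Lemma \ref{l:quot} in $\R^{N+1}$ to the harmonic functions
$a(x,t)=e^{\sqrt\lambda\,t}\rho(x)$ and $b(x,t)=G(x_0,x)$. The integral of
$b^{-1/(2M)}$ is finite by \eqref{chain} and (G3). Compactness completes the proof.

(ii) For small $r$ the first relation follows from (i) and Corollary
\ref{c:bhp} with $a=G(x_0,\cdot)$, $b=1$. For larger $r$ it is trivial. The
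second then follows from \eqref{chain} with $V=-\lambda$.

(iii) Let $t=\varepsilon|x-y|$, where $\varepsilon$ is fixed and so small that
$B(y,2\Lambda t)$ avoids $x$ and $B_{x_0}$. By Corollary \ref{c:bhp} and (i),
$K(x,y)\lesssim G(x,y_t)/\rho(y_t)$. By \eqref{pole} and Harnack's inequality,
$G(\cdot,y_t)\lesssim t^{2-N}\rho/\rho(y_t)$ on $\partial B_{y_t}$. The maximum
principle extends this to $\Om\setminus B_{y_t}$, which contains $x$. Thus
$K(x,y)\lesssim\rho(x)t^{2-N}\rho(y_t)^{-2}$, and we conclude by (ii).
\end{proof}

\section{Boundary measures of finite energy}

The next theorem is the main step of the paper.

\begin{theorem}\label{t:key}
Let $F\subset\bd$ be compact and let $u$ be a positive solution of \eqref{eq}
that vanishes continuously on $\bd\setminus F$. Then $F$ carries a positive
measure $\nu$ of mass $u(x_0)$ and finite energy.
\end{theorem}

\begin{proof}
Put $V=u^{q-1}$ and $g=G_V(x_0,\cdot)$. The Keller--Osserman bound \cite{Ke,Os}
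states that $V\le C(N,q)\delta^{-2}$, so Section 2 applies to $V$.

\smallskip
\emph{Step 1: the main estimate.} Let $\zeta=g^q\rho^{1-q}$. By \eqref{id},
$\Delta\zeta\ge qV\zeta$ away from $x_0$. Outside $B_{x_0}$ we have
$g\lesssim\rho$, so $\zeta$ tends to $0$ at $\bd$. By the maximum principle,
$\zeta\lesssim G_{qV}(x_0,\cdot)$ outside $B_{x_0}$. On the other hand,
\[
(-\Delta+qV)u=(q-1)u^q .
\]
The Riesz decomposition therefore gives
\begin{equation}\label{key}
\int_{\Om\setminus B_{x_0}}(ug)^q\rho^{1-q}\,dx
\lesssim\GG_{qV}[u^q](x_0)\le\frac{u(x_0)}{q-1}<\infty .
\end{equation}

\emph{Step 2: the measure.} The function $\min(u,ng)$ is a supersolution for
$-\Delta+V$ and tends to $0$ at $\bd$. Hence it equals $\GG_V[\sigma_n]$ for a
measure $\sigma_n\ge0$ carried by $\{u\ge ng\}$. The measure $\nu_n=g\sigma_n$
has mass $\GG_V[\sigma_n](x_0)=u(x_0)$. Let $\nu$ be a weak limit in
$\overline\Om$ of a subsequence. By Corollary \ref{c:bhp}, $u/g$ is bounded
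outside any neighborhood of $F$. So $\nu$ is carried by $F$, and its mass is
$u(x_0)$.

\smallskip
\emph{Step 3: the mass of a ball.} Let
$\Sigma_r=\{x\in\Om: r/(2\Lambda)<\delta(x)<r\}$. We claim that, for some
$r_1\in(0,\delta(x_0)/2)$,
\begin{equation}\label{ball}
\nu(B(x,2r))\lesssim r^{N-2}u(x)g(x)\qquad(x\in\Sigma_r,\ 0<r<r_1).
\end{equation}
Let $y\in\bd$ be nearest to $x$, and put $t=3r$ and $\xi=y_{4\Lambda^2t}$. We
take $r_1$ so small that all balls and curves used below avoid $B_{x_0}$. We
have $B(x,2r)\subset B(y,t)$. Since $\delta(\xi)\ge4\Lambda t$, the ball $B_\xi$
does not meet $B(y,2\Lambda t)$. Follow a curve given by (G2) from $y_t$ toward
$\xi$ until it first meets $\partial B_\xi$. Then \eqref{pole} and Harnack's
inequality give $G_V(\xi,y_t)\approx r^{2-N}$. By Corollary \ref{c:bhp},
\[
g\lesssim r^{N-2}g(y_t)\,G_V(\xi,\cdot)\quad\text{in }\Om(y,t).
\]
Integration against $\sigma_n$ yields
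$\nu_n(B(y,t))\lesssim r^{N-2}g(y_t)u(\xi)$. The ball is open, so the same bound
holds for $\nu$. Finally $g(y_t)\approx g(x)$ and $u(\xi)\approx u(x)$ by
\eqref{chain}. This proves \eqref{ball}.

\smallskip
\emph{Step 4: the energy.} Let $y\in\bd$ and $r<r_1$. By (G1), the set
$\Sigma_r\cap B(y,r)$ has volume $\approx r^N$. For $x$ in this set,
$B(y,r)\subset B(x,2r)$ and $\rho(x)\le\rho(y,r)$. Thus \eqref{ball} gives
\[
\Big(\frac{\nu(B(y,r))}{r^{N-2}\rho(y,r)}\Big)^{q-1}
\lesssim r^{-N}\int_{\Sigma_r\cap B(y,r)}(ug/\rho)^{q-1}dx .
\]
By Fubini's theorem and \eqref{ball} again, the $\nu$-integral of the right side is
\[
r^{-N}\int_{\Sigma_r}(ug/\rho)^{q-1}\nu(B(x,r))\,dx
\lesssim r^{-2}\int_{\Sigma_r}(ug)^q\rho^{1-q}dx .
\]
Now integrate against $r\,dr$ over $(0,r_1)$. Since
$\int_0^\infty\chi_{\Sigma_r}(x)\,dr/r=\log(2\Lambda)$, the result is finite by
\eqref{key}. The radii $r\ge r_1$ contribute a bounded amount to $W_\nu$.
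\end{proof}

In the other direction we need only H\"older's inequality. Write
$\QQ[\nu]=\int Q(\cdot,y)\,d\nu(y)$.

\begin{proposition}\label{p:adm}
If $\nu\ge0$ has finite energy, then $\int_\Om\QQ[\nu]^q\rho\,dx<\infty$. In
particular, $\nu$ is admissible.
\end{proposition}

\begin{proof}
By Lemma \ref{l:rho}(ii), $\varphi(y,r)\approx\varphi(y,|x-y|)$ for
$|x-y|<r<2|x-y|$. Hence
\[
\QQ[\nu](x)\lesssim\rho(x)\int_{\delta(x)}^{r_0}\int_{B(x,r)}
\varphi(y,r)\,d\nu(y)\,\frac{dr}r .
\]
Apply H\"older's inequality in $r$, with the weight $(r/\delta(x))^{1/2}$, and
then in $y$. As $B(x,r)\subset B(y,2r)$ for $y\in B(x,r)$, we get
\[
\QQ[\nu](x)^q\lesssim\rho(x)^q\int_0^{r_0}\Big(\frac r{\delta(x)}\Big)^{1/2}
\int_{B(x,r)}\nu(B(y,2r))^{q-1}\varphi(y,r)^q\,d\nu(y)\,\frac{dr}r .
\]
By (G3), $\int_{\Om(y,r)}\rho^{q+1}(r/\delta)^{1/2}dx\lesssim r^N\rho(y,r)^{q+1}$.
Fubini's theorem now gives
\[
\int_\Om\QQ[\nu]^q\rho\,dx\lesssim\int_{\bd}\int_0^{r_0}
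\Big(\frac{\nu(B(y,2r))}{r^{N-2}\rho(y,r)}\Big)^{q-1}r\,dr\,d\nu(y).
\]
This is finite because $\rho(y,r)\approx\rho(y,2r)$.
\end{proof}

\section{Removable sets and good measures}

\subsection{Auxiliary results}\label{s:aux}
By Lemma \ref{l:rho}(i), the second condition in \eqref{bvp} means
$\int_\Om|u|^q\rho\,dx<\infty$. The test functions in the weak formulation of
\cite{MV} are the functions $\GG[f\rho]$, $f\in L^\infty(\Om)$. By Fubini's
theorem, that formulation is therefore equivalent to \eqref{bvp}. Solutions are
$C^2$ in $\Om$, since $|u|$ is subharmonic by Kato's inequality and hence
locally bounded.

A subharmonic function that lies below a Green potential is nonpositive. Let
$u,u_1,u_2$ solve \eqref{bvp} with data $\mu,\mu_1,\mu_2$. Applying this
principle to $(u_1-u_2)_+$ and to $(u-\KK[\mu_+])_+$, we obtain
\begin{equation}\label{comp}
\mu_1\le\mu_2\ \Longrightarrow\ u_1\le u_2,\qquad\text{and}\qquad u\le\KK[\mu_+].
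\end{equation}
Fix an exhaustion of $\Om$ by smooth domains $\Om_i\Subset\Om$, with Green
operators $\GG_i$. In $\Om_i$, equation \eqref{eq} is uniquely solvable for
continuous boundary data. Both \eqref{comp} and the next lemma hold, with the
same proofs, in a wedge $D$ with $\PP$ in place of $\KK$.

\begin{lemma}\label{l:exist}
Suppose that $\mu$ is carried by countably many Borel sets $E_j$ such that
$\GG\big[\KK[\chi_{E_j}|\mu|]^q\big]\not\equiv\infty$ for each $j$. Then $\mu$
is good.
\end{lemma}

\begin{proof}
Suppose first that one set suffices. Let $v_i$ solve \eqref{eq} in $\Om_i$ with
boundary values $\KK[\mu]$. Then $|v_i|\le\KK[|\mu|]$ and
$v_i+\GG_i[|v_i|^{q-1}v_i]=\KK[\mu]$. A subsequence converges locally uniformly,
and dominated convergence gives \eqref{bvp}.

In general, by taking finite unions we may assume that the $E_j$ increase. Let
$u_j$ and $U_j$ be the solutions with data $\chi_{E_j}\mu$ and
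$\chi_{E_j}|\mu|$. By \eqref{comp}, $|u_j|\le U_j\uparrow U$, and
$U+\GG[U^q]=\KK[|\mu|]$ by monotone convergence. We pass to the limit along a
subsequence of $(u_j)$ as before, now with the majorant $U$.
\end{proof}

\begin{lemma}\label{l:drop}
Let $F$ be removable. Let $H,H'\ge0$ be harmonic in $\Om$, with $H$ vanishing
continuously on $\bd\setminus F$. If $u$ solves \eqref{eq} and $u\le H+H'$, then
$u\le H'$.
\end{lemma}

\begin{proof}
Let $v_i$ solve \eqref{eq} in $\Om_i$ with boundary values $H$. Then
$0\le v_i\le H$, and $u\le v_i+H'$ because $v_i+H'$ is a supersolution. The
$v_i$ decrease to a solution $v$ with $0\le v\le H$. By the strong maximum
principle $v$ is positive or zero. Since $F$ is removable, $v=0$.
\end{proof}

\subsection{Lipschitz domains}

\begin{proof}[Proof of Theorem \ref{t:lip}]
(a) Theorem \ref{t:key} gives (i)$\Rightarrow$(ii), and Proposition \ref{p:adm}
gives (ii)$\Rightarrow$(iii). Let $\nu$ be as in (iii). By Lemma \ref{l:exist}
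and \eqref{comp}, there is a solution $u\not\equiv0$ with $0\le u\le\KK[\nu]$.
It vanishes on $\bd\setminus F$ by Lemma \ref{l:rho}(iii), so (i) holds.

(b) (i)$\Rightarrow$(ii). Let $u$ solve \eqref{bvp} and let $F$ be removable. By
\eqref{comp} and Lemma \ref{l:drop} with $H=\KK[\chi_F\mu_+]$, we have
$u\le\KK[\chi_{F^c}\mu_+]$. The harmonic function $\KK[\mu-\chi_{F^c}\mu_+]$ then
lies below $\GG[|u|^q]$, so it is nonpositive. Hence $\mu\le\chi_{F^c}\mu_+$,
which gives $\mu_+(F)=0$. The same argument applies to $-\mu$.

(ii)$\Rightarrow$(iii). We use Besicovitch's differentiation theorem
\cite[Theorem 2.12]{Mat}: for Radon measures $\sigma,\nu\ge0$ on $\R^N$,
\begin{equation}\label{bes}
\limsup_{r\to0}\frac{\sigma(B(y,r))}{\nu(B(y,r))}<\infty
\quad\text{for $\nu$-a.e.\ }y .
\end{equation}
If $\nu$ has finite energy, then $W_\nu<\infty$ $\nu$-a.e., and \eqref{bes} gives
$W_{|\mu|}<\infty$ $\nu$-a.e. By (a), every compact subset of
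$\{W_{|\mu|}=\infty\}$ is therefore removable. By (ii) and inner regularity, this
set is $|\mu|$-null.

(iii)$\Rightarrow$(i). For $E_j=\{W_{|\mu|}\le j\}$, the measure
$\chi_{E_j}|\mu|$ has finite energy. Apply Proposition \ref{p:adm} and Lemma
\ref{l:exist}.
\end{proof}

\subsection{Polyhedral domains}
We need the following classical statement. It combines the dual definition of
capacity with Wolff's inequality \cite{HW}; see \cite[\S2.5 and \S4.5]{AH}. If
$0<sq'\le m$, a compact set $F\subset\R^m$ has $C_{s,q'}(F)>0$ if and only if it
carries a finite measure $\nu\ge0$, $\nu\ne0$, such that
\begin{equation}\label{wolff}
\int\!\!\int_0^1\Big(\frac{\nu(B(y,r))}{r^{m-sq'}}\Big)^{q-1}
\frac{dr}r\,d\nu(y)<\infty .
\end{equation}

\begin{lemma}\label{l:edge}
Let $F$ be a compact subset of the edge of a $k$-wedge $D$, $1\le k\le N$, and
suppose that $\Om$ coincides with $D$ near $F$. Then $F$ is removable if and
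only if it is negligible.
\end{lemma}

\begin{proof}
Apply Corollary \ref{c:bhp} to $h$ and $G(x_0,\cdot)$, in both orders. It shows
that $\rho\approx h$ near every boundary point around which $\Om$ and $D$
coincide. Thus $\rho(y,r)\approx r^\kappa$ for $y\in F$ and $r\le1$. Since
\[
N-2+\kappa-\frac2{q-1}=m-sq',
\]
a measure $\nu\ge0$ on $F$ has finite energy exactly when \eqref{wolff} holds.
There are three cases.

If $q<q_c$, then $sq'>m$, and every finite $\nu$ satisfies \eqref{wolff}.

If $q_c\le q<q_c^*$, then $0<sq'\le m$, and some $\nu\ne0$ on $F$ satisfies
\eqref{wolff} if and only if $C_{s,q'}(F)>0$.

If $q\ge q_c^*$, then $s\le0$. Apply \eqref{bes} with $\sigma$ the
$m$-dimensional Hausdorff measure on the edge. It gives $r^m=O(\nu(B(y,r)))$ for
$\nu$-a.e.\ $y$, so \eqref{wolff} fails for every $\nu\ne0$.

In each case the assertion follows from Theorem \ref{t:lip}(a).
\end{proof}

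\begin{proof}[Proof of Theorem \ref{t:poly}]
A nonzero positive measure on $F$ charges a compact subset of some $F\cap L$, and
restriction preserves finite energy. By Theorem \ref{t:lip}(a) and Lemma
\ref{l:edge}, $F$ is therefore removable if and only if all compact subsets of
all the sets $F\cap L$ are negligible. Since $F\cap L$ is $\sigma$-compact and
capacity is countably subadditive, this says that each $F\cap L$ is negligible.
The rest of (a) is contained in Theorem \ref{t:lip}(a). Part (b) follows from
(a), Theorem \ref{t:lip}(b) and inner regularity.
\end{proof}

\subsection{The unbounded wedge}
For a truncated wedge, Theorem \ref{t:lip} and Lemma \ref{l:edge} already give
the result. It remains to control the behavior at infinity.

\begin{proof}[Proof of Theorem \ref{t:wedge}]
Let $F$ be a compact subset of the edge, and let $R$ be so large that
$F\subset B(0,R/2)$.

\emph{Sufficiency.} Take $\Om=D_{2R}$. As in Lemma \ref{l:edge}, $\rho\approx h$
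in $D_R$, so $P\approx Q$ on $D_R\times F$. Let $\nu\ge0$ be a measure on $F$ of
finite energy. Proposition \ref{p:adm} gives
\begin{equation}\label{local}
\int_{D_R}\PP[\nu]^qh\,dx<\infty .
\end{equation}
By the maximum principle, the Green function of $D$ satisfies
$G_D(x_0,\cdot)\lesssim\min\{h,P(\cdot,0)\}$ away from $x_0$. At infinity,
$\PP[\nu]$ and $P(\cdot,0)$ are $O(|x|^{2-N-\kappa})$. Moreover
$(q+1)(N-2+\kappa)>N$, because either $N\ge4$, or $N=3$, $k=2$ and
$\kappa\ge1/2$. Hence $\GG_D[\PP[\nu]^q](x_0)<\infty$.

Suppose that $\mu$ vanishes on negligible sets. By Lemma \ref{l:edge} and Theorem
\ref{t:lip}(b), $\chi_F|\mu|$ is carried by countably many sets on each of which
it has finite energy. Exhaust the edge by a sequence of compact sets $F$ and
apply Lemma \ref{l:exist} in $D$. This shows that $\mu$ is good.

If $q<q_c$, then \eqref{local} holds with $\nu=\chi_F|\mu|$ for every $F$ and all
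large $R$. On a given bounded set, $\PP[\chi_{F^c}|\mu|]$ is bounded once $F$ is
a large enough ball. This proves the last assertion of the theorem.

\emph{Necessity.} Let $u$ be the solution in $D$ with data $\mu$, and let $F$ be
negligible. Then $F$ is removable in $D_R$. Let $w_R\in C(\overline{D_R})$ be
harmonic in $D_R$, equal to $\PP[\chi_F\mu_+]$ on $D\cap\partial B(0,R)$ and to
$0$ on the rest of $\partial D_R$. Then $H=\PP[\chi_F\mu_+]-w_R$ is nonnegative
and vanishes on $\partial D_R\setminus F$. By \eqref{comp} and Lemma \ref{l:drop},
\[
u\le\PP[\chi_{F^c}\mu_+]+w_R\quad\text{in }D_R .
\]
Since $\sup w_R=O(R^{2-N-\kappa})\to0$, we get $u\le\PP[\chi_{F^c}\mu_+]$ in $D$.
As in the proof of Theorem \ref{t:lip}(b), it follows that
$\PP[\mu-\chi_{F^c}\mu_+]\le0$. As $|x'|\to0$, the kernel
$|x'|^{k-2+2\kappa}P(x,y)/h(x)$ is a constant multiple of an approximate identity
on $\R^m$. Hence $\mu\le\chi_{F^c}\mu_+$ and $\mu_+(F)=0$. The same holds for
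$-\mu$, and inner regularity extends the conclusion to all negligible Borel sets.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} D. R. Adams and L. I. Hedberg, \emph{Function Spaces and Potential
Theory}, Grundlehren Math. Wiss. 314, Springer, 1996.

\bibitem{A} A. Ancona, Negatively curved manifolds, elliptic operators, and the
Martin boundary, \emph{Ann. of Math.} 125 (1987), 495--536.

\bibitem{AM} A. Ancona and M. Marcus, Positive solutions of a class of semilinear
equations with absorption and Schr\"odinger equations, \emph{J. Math. Pures
Appl.} 104 (2015); arXiv:1309.2810.

\bibitem{DS} D. De Silva and O. Savin, A short proof of boundary Harnack
principle, \emph{J. Differential Equations} 269 (2020); arXiv:1909.00062.

\bibitem{DK} E. B. Dynkin and S. E. Kuznetsov, Superdiffusions and removable
singularities for quasilinear partial differential equations, \emph{Comm. Pure
Appl. Math.} 49 (1996), 125--176.

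\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{HW} L. I. Hedberg and T. H. Wolff, Thin sets in nonlinear potential
theory, \emph{Ann. Inst. Fourier} 33 (1983), no.~4, 161--187.

\bibitem{JK} D. S. Jerison and C. E. Kenig, Boundary behavior of harmonic
functions in non-tangentially accessible domains, \emph{Adv. Math.} 46 (1982),
80--147.

\bibitem{Ke} J. B. Keller, On solutions of $\Delta u=f(u)$, \emph{Comm. Pure
Appl. Math.} 10 (1957), 503--510.

\bibitem{LG94} J.-F. Le Gall, Hitting probabilities and potential theory for the
Brownian path-valued process, \emph{Ann. Inst. Fourier} 44 (1994), 277--306.

\bibitem{LG95} J.-F. Le Gall, The Brownian snake and solutions of
$\Delta u=u^2$ in a domain, \emph{Probab. Theory Related Fields} 102 (1995),
393--432.

\bibitem{M} M. Marcus, Complete classification of the positive solutions of
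$-\Delta u+u^q=0$, \emph{J. Anal. Math.} 117 (2012), 187--220.

\bibitem{MV98} M. Marcus and L. V\'eron, The boundary trace of positive solutions
of semilinear elliptic equations: the supercritical case, \emph{J. Math. Pures
Appl.} 77 (1998), 481--524.

\bibitem{MV01} M. Marcus and L. V\'eron, Removable singularities and boundary
traces, \emph{J. Math. Pures Appl.} 80 (2001), 879--900.

\bibitem{MV11} M. Marcus and L. V\'eron, Boundary trace of positive solutions of
semilinear elliptic equations in Lipschitz domains: the subcritical case,
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 10 (2011), 913--984.

\bibitem{MV} M. Marcus and L. V\'eron, Boundary trace of positive solutions of
supercritical semilinear elliptic equations in dihedral domains, \emph{Ann. Sc.
Norm. Super. Pisa Cl. Sci.} (5) 15 (2016); numbering as in arXiv:1309.7778.

\bibitem{Mat} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean
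Spaces}, Cambridge Univ. Press, 1995.

\bibitem{Os} R. Osserman, On the inequality $\Delta u\ge f(u)$, \emph{Pacific J.
Math.} 7 (1957), 1641--1647.

\end{thebibliography}
\end{document}
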